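\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\HS}{\mathcal{H}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\BN}{\mathbf{BN}}
\newcommand{\Bim}{\mathbf{Bim}}
\newcommand{\Lo}{\otimes^{\mathrm{L}}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\tangle}[1]{[\![#1]\!]}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}

\title{Spherical algebras make integral Khovanov homology local}
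\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a ring $A$, free of finite rank over $\Z$, such that
Khovanov's graded homology extends to all tangles with one action of
$A$ or $A^\op$ at each endpoint. Juxtaposition of tangles becomes the
tensor product over $\Z$, composition becomes the derived tensor
product over $A$, and the Tor degree supplies the quantum grading. For
links the result is integral Khovanov homology, and for tangles it is
as strong as Bar-Natan's dotted invariant. Earlier theories of this
shape require either a separable Frobenius algebra, which excludes
Khovanov's, or division by $3$. The ring $A$ comes from an order on a
blow-up of the quintic del Pezzo surface. We also determine the range
of such theories: over a connected commutative ring, the Frobenius
algebra defined by $x^2-hx-t$ admits one if and only if this polynomial
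is separable or a square. The universal theory over $\Z[h,t]$ remains
out of reach even for differential graded algebras.
\end{abstract}

\section{Introduction}

Khovanov's link homology~\cite{Kh1} and its variants~\cite{Kh3} are
built from the Frobenius algebras
\begin{equation}
  C_{h,t}=R[x]/(x^2-hx-t),\qquad \epsilon(1)=0,\quad\epsilon(x)=1,
\end{equation}
where $R$ is a commutative ring and $h,t\in R$. The original graded
theory uses $C_{0,0}$, Lee's uses $C_{0,1}$, and Bar-Natan's uses
$C_{1,0}$. We ask whether these theories are local in a strong sense:
one algebra $A$ is attached to a point, each endpoint of a tangle
carries an action of $A$ or $A^\op$, and endpoints are joined by
tensoring over $A$. This introduction describes what is known, the idea
of our construction, and the results. The details begin in
Section~\ref{sec_prelim}.

\subsection{Overview of tangle homology theories}

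Lauda and Pfeiffer~\cite{LP} posed this problem and attacked it with
open-closed TQFTs over a field. They obtain invariant complexes of
bimodules for all tangles. Their composition theorem, however, needs
$A$ to be strongly separable, and this forces $h^2+4t\neq0$. They also
prove that a graded open-closed extension of $C_{0,0}$ exists only in
finite characteristic and is never strongly separable. Khovanov's
theory is thus reached only in finite characteristic, through a
spectral sequence, and has no composition law of its own.

Khovanov's arc rings~\cite{Kh2} and their relatives~\cite{ChKh} work
over $\Z$ and turn composition into a tensor product. But the ring
attached to a row of points is not a tensor product of rings attached
to the single points, and juxtaposition is not the tensor product over
$\Z$. Bar-Natan's categories of cobordisms~\cite{BN} do form a monoidal
$2$-category; see~\cite{GMW} for a recent treatment. In these terms the
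problem is to represent that $2$-category by algebras and bimodules.

The closest earlier result is due to Khovanov and Rozansky~\cite{KR}.
They attach the potential $x^3$ to a point and a complex of matrix
factorizations to a tangle. This is local and gives rational Khovanov
homology; Carqueville and Montiel Montoya~\cite{CM} derive the
underlying extended TQFT from the cobordism hypothesis. The point
carries a curved algebra of infinite rank, and the circle carries the
Jacobi ring $R[x]/(3x^2)$, so $3$ has to be invertible. No other
one-variable potential helps in characteristic $3$, since there a
derivative cannot vanish to order exactly two.

This leaves two questions.
\begin{enumerate}
\item Is Khovanov's graded theory itself local, over $\Z$ and hence in
  every characteristic, with an ordinary algebra of finite rank at the
  point?
\item Which of the Frobenius algebras $C_{h,t}$ are local?
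\end{enumerate}

\subsection{Spherical algebras}

Our construction departs from~\cite{LP} in two ways. First, tensor
products are derived. The algebra $A$ is ungraded, and the quantum
degree is the degree of a Tor group. The terms of the tangle complex
therefore lie in a derived category. This two-step arrangement is
borrowed from~\cite{KR}; it is also used for HOMFLY homology, most
recently in~\cite{BC}.

Second, we remember that the cobordisms lie in $3$-space. Half of the
turning points of an arc carry the bimodule $A$, and the other half
carry a shift of its dual $A^\vee$. Hence $A$ need not be a Frobenius
algebra, and the Cardy condition behind the obstruction of~\cite{LP}
does not arise. It suffices that the \emph{square} of the Serre functor
be a shift, which is the condition for an extended spin
TQFT~\cite{CS}. The circle is then sent to the Hochschild cohomology of
$A$. What we need is thus an algebra whose diagonal bimodule is a
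spherical object in the sense of Seidel and Thomas~\cite{ST}. We call
it a \emph{spherical algebra}. That sphericity leads to Khovanov-type
invariants is familiar from Cautis and Kamnitzer~\cite{CK}, whose
categories do not factor over the endpoints.

The main task is to find a spherical algebra over $\Z$. Geometry
suggests a rigid variety with a square root taken along a smooth
divisor in $|-2K|$. The first candidate, $\PP^1$ with four marked
points, does not exist over $\Z$, because $\PP^1(\mathbb{F}_2)$ has only
three points. We use the quintic del Pezzo surface with its ten lines,
which has good reduction at every prime.

\subsection{Summary}

As in~\cite{LP}, a checkerboard colouring assigns alternating signs to
the endpoints of a tangle diagram. For a word $s$ in the signs $\pm$,
let $A_s$ be the corresponding tensor product of copies of $A_+=A$ and
$A_-=A^\op$.

\begin{thm}\label{thm_main}
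There is a ring, free of finite rank over $\Z$, whose base change $A$
to any commutative ring $R$ has the following property. Every coloured
diagram $T\colon s\to s'$ of an oriented tangle has a bounded complex
$\tangle{T}$, with terms in the derived category of
$(A_{s'},A_s)$-bimodules, such that:
\begin{enumerate}
\item The homotopy type of $\tangle{T}$ is invariant under plane
  isotopies and Reidemeister moves.
\item For a link, taking the cohomology of each term gives Khovanov's
  graded complex over $R$, with the quantum degrees doubled.
\item Two complexes $\tangle{T}$ and $\tangle{T'}$ are homotopy
  equivalent if and only if Bar-Natan's graded dotted complexes of $T$
  and $T'$, for $C_{0,0}$ over $R$, are.
\item A vertical strand has the complex $A_\pm$. Whenever the
  colourings match,
  \[
    \tangle{T'\circ T}\cong\tangle{T'}\Lo_{A_{s'}}\tangle{T},
    \qquad
    \tangle{T\sqcup T'}\cong\tangle{T}\Lo_R\tangle{T'}.
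  \]
\end{enumerate}
\end{thm}

This answers the first question. The theorem comes from a
representation of Bar-Natan's cobordisms by bimodules, which we call a
\emph{local theory} (Definition~\ref{def_local}). The second question
has the following answer.

\begin{thm}\label{thm_range}
Let $R\neq0$ have no idempotents other than $0$ and $1$. Then $C_{h,t}$
has a local theory if and only if $h^2+4t$ is invertible or
$x^2-hx-t$ is a square in $R[x]$.
\end{thm}

Section~\ref{sec_limits} shows in addition that the tensor products in
Theorem~\ref{thm_main} must be derived, that the quantum grading cannot
come from a grading of the algebra, and that differential graded
algebras do not produce the universal theory over $\Z[h,t]$.

\section{Preliminaries}\label{sec_prelim}

\subsection{Bimodules}

Until Section~\ref{sec_dg}, an \emph{algebra} is an $R$-algebra that is
finitely generated and projective as an $R$-module. We write
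$M^\vee=\RHom_R(M,R)$, $A^e=A\otimes_R A^\op$ and
$\HH^*(A)=\Ext^*_{A^e}(A,A)$.

Let $\Bim$ be the monoidal bicategory whose objects are algebras and
whose $1$-morphisms $A\to A'$ are the objects of the derived category
$\DD(A',A)$ of $(A',A)$-bimodules. Composition and monoidal product are
the derived tensor products over the middle algebra and over $R$. The
$2$-morphisms are the elements of
\[
  \Hom^*(M,N)=\bigoplus_{j\in2\Z}\Hom(M,N[j]),
\]
and those in the $j$-th summand have \emph{degree} $j$. All degrees are
even, so the interchange law holds without signs. We suppress
associators and unitors.

The diagonal bimodule defines $1$-morphisms
$c\colon R\to A\otimes A^\op$ and $e\colon A^\op\otimes A\to R$. We call
$A$ \emph{smooth} if it is a perfect $A^e$-module, and we write
$A^!=\RHom_{A^e}(A,A^e)$.

\begin{lem}\label{lem_adj}
The left adjoint of $c$ and the right adjoint of $e$ are $A^\vee$. If
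$A$ is smooth, the right adjoint of $c$ and the left adjoint of $e$ are
$A^!$. If $c$ has a right adjoint, then $A$ is smooth. Here all units
and counits have degree $0$.
\end{lem}

\begin{proof}
If $M\in\DD(A',A'')$ is perfect over $A'$, then
$\RHom_{A'}(M,-)\cong\RHom_{A'}(M,A')\Lo_{A'}-$, so that
$\RHom_{A'}(M,A')$ is right adjoint to $M$. Symmetrically, if $M$ is
perfect over $A''$, its dual over $A''$ is a left adjoint. If $c$ has a
right adjoint $N$, then $\RHom_{A^e}(A,-)\cong N\Lo_{A^e}-$ preserves
direct sums, and so $A$ is perfect.
\end{proof}

\begin{defn}
An algebra $A$ is \emph{spherical of degree} $m$ if it is smooth, if
$A^!\cong A^\vee[-m]$ in $\DD(A,A)$, and if $\HH^*(A)$ is a free
$R$-module with a basis $1,x$ in which $x$ has degree $m$.
\end{defn}

In this case $\HH^*(A)=C_{h,t}$ for some $h,t\in R$, and $h=t=0$ if
$m>0$.

\begin{lem}\label{lem_sep}
If $A$ is spherical of degree $0$, then $A$ is separable and $h^2+4t$
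is invertible. Conversely, if $h^2+4t$ is invertible, then $A=C_{h,t}$
is spherical of degree $0$.
\end{lem}

\begin{proof}
If $n$ is the projective dimension of the perfect $A^e$-module $A$,
then $\Ext^n_{A^e}(A,A^e)\neq0$. As $A^!\cong A^\vee$ lies in degree
$0$, we get $n=0$, which means that $A$ is separable. The centre of a
separable algebra is separable~\cite{AG}, and $C_{h,t}$ is separable
exactly when its discriminant $h^2+4t$ is invertible. Conversely, for
separable $A=C_{h,t}$, the diagonal is a direct factor of the
commutative ring $A^e$. Hence $\HH^*(A)=A$ and
$A^!\cong A\cong A^\vee$.
\end{proof}

\subsection{Dotted cobordisms}

A \emph{flat tangle} is a checkerboard coloured tangle diagram without
crossings, in general position with respect to the height function. A
strand has the sign $+$ if the shaded side is on its right, and the
sign $-$ otherwise. Flat tangles are built from vertical strands
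$1_\pm$ and the four turning arcs
\[
  c_+\colon\emptyset\to(+,-),\quad e_+\colon(+,-)\to\emptyset,\quad
  c_-\colon\emptyset\to(-,+),\quad e_-\colon(-,+)\to\emptyset .
\]
The circle $e_+c_+$ has a shaded interior and $e_-c_-$ an unshaded one.
Juxtaposition, written $\otimes$, is defined whenever the colours
match, and the word \emph{monoidal} is used with this proviso.

Let $C=C_{h,t}$. In Bar-Natan's monoidal $2$-category $\BN_{h,t}$
\cite[\S11.2]{BN}, a $2$-morphism between flat tangles is an $R$-linear
combination of cobordisms in the cube, up to isotopy relative to the
boundary. Components are decorated, multilinearly, by elements of $C$;
decorations on one component multiply, and a \emph{dot} is the
decoration $x$. There are two local relations:
\begin{itemize}
\item[(S)] A small sphere decorated by $a$ equals $\epsilon(a)$.
\item[(N)] A neck equals two discs decorated by
  $x\otimes1+1\otimes x-h\,1\otimes1$. This element is
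  $\sum_ib_i\otimes b^i$ for bases dual with respect to $\epsilon$.
\end{itemize}
We use the following facts from~\cite{BN,BN2}. After adjoining direct
sums, a circle is isomorphic to $\emptyset\oplus\emptyset$. We have
$\End(\emptyset)=R$, and on closed diagrams $\Hom(\emptyset,-)$ is the
TQFT of $C$. For $h=t=0$ the $2$-morphisms are graded: births and
deaths have degree $1$, saddles $-1$, and dots $-2$. Finally, the cube
of smoothings of an oriented tangle diagram gives a complex in
$\BN_{h,t}$, graded if $h=t=0$. Its homotopy type is an invariant of
the tangle, and it takes composition and juxtaposition to the tensor
product of complexes.

A \emph{zigzag} is an arc isotopic to $1_\pm$ with two critical points.
There are four of them:
\begin{equation}
  Z_+=(1_+\otimes e_-)(c_+\otimes1_+),\qquad
  Z_-=(e_-\otimes1_-)(1_-\otimes c_+),
\end{equation}
and their reflections $\bar Z_\pm$ in a horizontal line, which are made
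of $c_-$ and $e_+$. We need the following case of the movie move
theorem.

\begin{thm}[see \cite{CRS,BL}]\label{thm_movie}
Every cobordism of flat tangles is isotopic to a composite of
\emph{events}: births, deaths, saddles, cusps (which create or remove a
zigzag), and exchanges of the heights of two unrelated critical points.
Two composites are isotopic if and only if they are related by the
following moves.
\begin{itemize}
\item[(M1)] Distant events commute. Exchanges are invertible, satisfy
  the braid relation, and are natural with respect to the other events.
\item[(M2)] Births, deaths and saddles satisfy the triangle identities
  of four adjunctions $c_\pm\dashv e_\pm$ and $e_\pm\dashv c_\pm$.
\item[(M3)] Creating and removing a zigzag are mutually inverse.
\item[(M4)] (Swallowtail.) If two zigzags share a critical point,
  removing either one gives the same cobordism, up to an exchange.
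\item[(M5)] (Cusp flip.) By (M2), the reflection $\bar Z$ of a zigzag
  $Z$ is both left and right adjoint to $Z$. Both mates of the cusp
  $Z\to1$ equal the cusp $1\to\bar Z$.
\end{itemize}
\end{thm}

These are the moves without crossings in~\cite[Theorem~3.5.5]{CRS}.
They are found by perturbing an isotopy into general position. A small
perturbation of an isotopy of surfaces embedded in $3$-space is again
such an isotopy, so no crossings appear. The singularities involved are
also classified in~\cite[Chapter~1]{SP}. Move (M5) is usually drawn
with one saddle on each side; bending the remaining fold by (M2) gives
the form above. For decorated cobordisms one adds that a decoration
commutes with distant events and slides through each turning arc.

\subsection{Local theories}

\begin{defn}\label{def_local}
A \emph{local theory} for $C_{h,t}$ on an algebra $A$ is an $R$-linear
monoidal $2$-functor $F\colon\BN_{h,t}\to\Bim$ with $F(s)=A_s$ and
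$F(c_+)=A$, which sends each undecorated event to a homogeneous
morphism.
\end{defn}

\begin{prop}\label{prop_ff}
For every local theory and all flat tangles $a,b\colon s\to s'$, the
map $F\colon\Hom(a,b)\to\Hom^*(Fa,Fb)$ is bijective.
\end{prop}

\begin{proof}
Bend all endpoints of the source round to the target. Because the cusps
and their images under $F$ are invertible, this is an equivalence of
morphism categories on both sides, and it commutes with $F$. So we may
assume that $s$ is empty. The reflection $\bar a$ is right adjoint to
$a$, and $F$ preserves this adjunction. This reduces the claim to the
pair $(\emptyset,\bar ab)$. The closed diagram $\bar ab$ is isomorphic
to a direct sum of empty diagrams, and for the pair
$(\emptyset,\emptyset)$ the map is the identity of $R$.
\end{proof}

\section{Tangle homology}

We first exhibit the algebra, then turn it into a local theory, and
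finally apply this theory to the cube of smoothings.

\subsection{A spherical algebra over the integers}\label{sec_example}

All schemes in this section are over $\Z$, and $\TT$ denotes the
relative tangent sheaf. Let $p_1,\dots,p_4$ be the sections
$(1{:}0{:}0)$, $(0{:}1{:}0)$, $(0{:}0{:}1)$, $(1{:}1{:}1)$ of $\PP^2$.
No three of them are collinear modulo any prime. Let
$\rho\colon X\to\PP^2$ be their blow-up, with exceptional curves $E_i$,
and let $\ell$ be the class of a line.

Let $D$ be the sum of the four $E_i$ and the strict transforms of the
six lines $p_ip_j$. It is a relative simple normal crossings divisor.
Its ten components $D_i$ are copies of $\PP^1$ with normal bundle
$\OO(-1)$, they cross along fifteen disjoint sections, and
$D\sim6\ell-2\sum E_i=-2K_X$.

Let $\pi\colon Y\to X$ be the blow-up of these fifteen sections, with
exceptional divisor $G=\sum G_j$. The strict transform $B=\pi^*D-2G$ is
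a disjoint union of ten copies $B_i$ of $\PP^1$. Since
$K_Y=\pi^*K_X+G$,
\begin{equation}\label{eq_branch}
  \OO(B)\cong\omega_Y^{-2}.
\end{equation}
Over $\mathbb{C}$, the double cover of $Y$ branched along $B$ is one of
Vinberg's K3 surfaces~\cite{Vi}. That cover is singular modulo $2$, and
we use instead the sheaf of algebras
\begin{equation}
  \Lambda=\begin{pmatrix}\OO&\OO(-B)\\ \OO&\OO\end{pmatrix}
  \subseteq M_2(\OO_Y).
\end{equation}
It is a numerically Calabi--Yau order in the sense of~\cite{ChK}. We
write $e_{ij}$ for the matrix units and $\DD(\Lambda)$ for the derived
category of left $\Lambda$-modules with quasi-coherent cohomology.

\begin{lem}\label{lem_rigid}
$\RG(Y,\TT_Y(-\log B))=0$.
\end{lem}

\begin{proof}
The cokernel of $\TT_X\to\rho^*\TT_{\PP^2}$ is the sum of the
tautological quotient bundles on the $E_i$. Hence $\RG(\TT_X)$ is the
fibre of the evaluation map
$M_3(\Z)/\Z=\RG(\TT_{\PP^2})\to\bigoplus_i\TT_{p_i}$ between two free
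groups of rank $8$. Over any field, a matrix with all four $p_i$ as
eigenvectors is scalar. So this map is bijective, and $\RG(\TT_X)=0$.
Now use the exact sequences
\begin{gather*}
  0\to\TT_X(-\log D)\to\TT_X\to\textstyle\bigoplus_iN_{D_i}\to0,\\
  0\to\TT_Y(-\log(B+G))\to\TT_Y(-\log B)\to
    \textstyle\bigoplus_jN_{G_j}\to0 .
\end{gather*}
All these normal bundles are $\OO_{\PP^1}(-1)$ and have no cohomology.
Since $\pi$ blows up crossings of $D$, we have
$\TT_Y(-\log(B+G))=\pi^*\TT_X(-\log D)$, and the claim follows.
\end{proof}

Call a sequence of perfect complexes $V_i$ \emph{strong} if
$\RHom(V_i,V_j)$ is zero for $i>j$, is $\Z$ for $i=j$, and is a free
group in degree $0$ for $i<j$. The next lemma follows the pattern of
the semiorthogonal decompositions for blow-ups~\cite{Or} and root
stacks~\cite{IU}.

\begin{lem}\label{lem_tilting}
The category $\DD(\Lambda)$ is generated by a strong sequence of length
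$42$.
\end{lem}

\begin{proof}
Let $\sigma$ be either of our two blow-ups and $E$ its exceptional
divisor. If a perfect complex $N$ generates downstairs, then
$\sigma^*N$ and $\OO_E(E)$ generate upstairs. Indeed, they generate
$\sigma^*N(E)$. An object $M$ orthogonal to them therefore has
$\mathrm{R}\sigma_*M=\mathrm{R}\sigma_*M(-E)=0$. Locally on the base,
the blow-up is closed in a trivial $\PP^1$-bundle and
$\OO(-E)=\OO(1)$, so $M=0$.

\emph{The surface $X$.} By Beilinson's theorem and the above, the seven
line bundles
\begin{equation}\label{eq_seven}
  \OO,\ \OO(E_1),\dots,\OO(E_4),\ \OO(\ell),\ \OO(2\ell)
\end{equation}
generate. We have $\mathrm{R}\rho_*\OO(E_i)=\OO$, and
$\mathrm{R}\rho_*\OO(-E_i)$ is the ideal $I_i$ of $p_i$. The complex
$\RG(I_i(k))$ vanishes for $k=0$ and is free in degree $0$ for $k=1,2$.
Together with the cohomology of $\OO_{\PP^2}(k)$ for $|k|\leq2$, this
shows that~\eqref{eq_seven} is strong.

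\emph{The surface $Y$.} Take the fifteen objects $\OO_{G_j}(-1)[-1]$,
followed by $\pi^*L$ for $L$ in~\eqref{eq_seven}. They generate. The
$G_j$ are disjoint with normal bundle $\OO(-1)$, and $\pi^*L$ is
trivial on them. It follows that the first fifteen objects are
exceptional and mutually orthogonal, that
$\RHom(\pi^*L,\OO_{G_j}(-1))=0$, and that
$\RHom(\OO_{G_j}(-1)[-1],\pi^*L)=\Z$. So this sequence is strong.

\emph{The order $\Lambda$.} Define $P\colon\DD(Y)\to\DD(\Lambda)$ by
$P(N)=\Lambda e_{11}\otimes N$. Its right adjoint is $M\mapsto e_{11}M$.
Let $I\colon\DD(B)\to\DD(\Lambda)$ be restriction of scalars along the
ring map $\Lambda\to\OO_B$ given by the upper left entry. The
resolution
\[
  0\to\Lambda e_{22}\to\Lambda e_{11}\to\OO_B\to0
\]
shows that $I$ preserves perfect complexes, and that its right adjoint
sends $M$ to the fibre of $e_{21}\colon e_{11}M\to e_{22}M$. This fibre
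is zero for $M=P(N)$ and is $N'$ for $M=I(N')$. Therefore $P$ and $I$
are fully faithful, and
\[
  \RHom(IN',PN)=0,\qquad\RHom(PN,IN')=\RHom_B(N|_B,N'),
\]
with derived restriction. An object killed by both right adjoints is
zero, so the two images generate.

Apply $P$ to the $22$ objects on $Y$, and append the twenty objects
$I\OO_{B_i}(1)$ and $I\OO_{B_i}(2)$. The restriction of $\pi^*L$ to
$B_i$ has degree at most $2$. The restriction of $\OO_{G_j}(-1)[-1]$ is
zero or $\OO_p[-1]$ for a section $p$. In each case the complex of
morphisms to $\OO_{B_i}(1)$ or $\OO_{B_i}(2)$ is free in degree $0$.
The whole sequence is thus strong.
\end{proof}

Let $V$ be the direct sum of this sequence, and put
\begin{equation}
  A=\End_\Lambda(V).
\end{equation}
This ring is free of finite rank over $\Z$. Since $V$ is a compact
generator without higher self-extensions, $\RHom_\Lambda(V,-)$ is an
equivalence from $\DD(\Lambda)$ to the derived category of right
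$A$-modules~\cite{Ke}.

\begin{thm}\label{thm_example}
The ring $A$ is spherical of degree $4$ over $\Z$.
\end{thm}

\begin{proof}
\emph{Smoothness.} Write $A=A_0\oplus J$, where $A_0=\Z^{42}$ is
spanned by the identities of the members of the sequence and $J$ by the
morphisms between different members. The $42$nd tensor power of $J$
over $A_0$ vanishes. So the reduced bar resolution relative to $A_0$ is
a finite resolution of $A$ by finitely generated projective bimodules.

\emph{The bimodule $A^!$.} The trace pairing identifies the
$\OO$-linear dual of $\Lambda$ with
\[
  \Lambda^*=\begin{pmatrix}\OO&\OO\\ \OO(B)&\OO\end{pmatrix}.
\]
If $u$ is a local equation of $B$, then $\Lambda^*$ is generated on
either side by the inverse of
$\left(\begin{smallmatrix}0&u\\1&0\end{smallmatrix}\right)$. It is
therefore an invertible bimodule, and multiplying matrices gives
$\Lambda^*\otimes_\Lambda\Lambda^*\cong\Lambda(B)$.
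By~\eqref{eq_branch}, the autoequivalence
$S=(\Lambda^*\otimes\omega_Y)[2]\otimes_\Lambda-$ satisfies
$S^2\cong[4]$. Grothendieck duality for $Y$ over $\Z$ gives natural
isomorphisms
\[
  \RHom_\Lambda(M,N)^\vee\cong\RHom_\Lambda(N,SM)
\]
for perfect $M$ and $N$. In particular
$\RHom_\Lambda(V,SV)\cong A^\vee$. Using
$A\otimes A=\Hom_\Z(A^\vee,A)$, we find
\[
  \Ext^j_{A^e}(A,A^e)\cong\Ext^j_A(A^\vee,A)\cong\Ext^j_\Lambda(SV,V)
  \cong\Ext^j_\Lambda(V[4],SV)\cong H^{j-4}(A^\vee).
\]
By naturality these are isomorphisms of bimodules. So $A^!$ has
cohomology only in degree $4$, and $A^!\cong A^\vee[-4]$.

\emph{Reduction of $\HH^*$ to sheaves.} We argue as in~\cite{BH}. Let
$\Lambda^e=\Lambda\boxtimes\Lambda^\op$ on $Y\times Y$, and let $V^*$
be the derived $\Lambda$-dual of $V$. The thick subcategory generated
by $V$ contains all perfect complexes. Hence the one generated by
$V\boxtimes V^*$ contains $\Lambda^e\otimes(L\boxtimes L')$ for all
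line bundles $L,L'$, and $V\boxtimes V^*$ is a compact generator. By
the K\"unneth formula its derived endomorphism ring is $A^e$. The
resulting equivalence sends the diagonal module $\Lambda$ to
$\RG(V^*\Lo_\Lambda V)=A$. Thus
$\HH^*(A)=\Ext^*_{\Lambda^e}(\Lambda,\Lambda)$, and there is a spectral
sequence
\begin{equation}\label{eq_ss}
  H^q(Y,\HS^p)\Longrightarrow\HH^{p+q}(A),
\end{equation}
where $\HS^p$ is the coherent sheaf with sections $\HH^p(\Lambda(U))$
over affine open sets $U$.

\emph{The sheaves $\HS^p$.} We claim that
$\HS^p\cong\bigwedge^p\TT_Y(-\log B)$. Clearly $\HS^0=\OO_Y$.
Restricting derivations to the centre defines a map $\HS^1\to\TT_Y$. It
suffices to check locally that this map is an isomorphism onto
$\TT_Y(-\log B)$, and that $\HS^*$ is the exterior algebra on $\HS^1$
under the cup product.

Choose \'etale coordinates $u,v$ with $B=\{u=0\}$. Then $\Lambda$ is
the pull-back of $\Gamma[v]$, where
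\[
  \Gamma=\begin{pmatrix}\Z[u]&u\Z[u]\\ \Z[u]&\Z[u]\end{pmatrix}
\]
is the path algebra of the quiver with two vertices and two opposite
arrows $a,b$, and $u=ab+ba$. The standard two-term bimodule resolution
of a path algebra shows that $\HH^*(\Gamma)$ is the cohomology of
\[
  \Z[u]^2\longrightarrow\Z[u]a\oplus\Z[u]b,\qquad
  (f,g)\longmapsto\bigl((f-g)a,(g-f)b\bigr).
\]
So $\HH^0(\Gamma)=\Z[u]$, the groups above degree $1$ vanish, and
$\HH^1(\Gamma)$ is free over $\Z[u]$ on the derivation $a\mapsto a$,
$b\mapsto0$. This derivation restricts to $u\partial_u$ on the centre.
By the K\"unneth formula, $\HH^*(\Gamma[v])$ is the exterior algebra
over $\Z[u,v]$ on $u\partial_u$ and $\partial_v$. For an \'etale map
$U\to\mathbb{A}^2$, the diagonal of $U$ is open and closed in the
preimage of the diagonal of $\mathbb{A}^2$. Flat base change for
$\Ext$ now proves the claim.

\emph{Conclusion.} We have $\RG(\HS^0)=\Z$, and $\RG(\HS^1)=0$ by
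Lemma~\ref{lem_rigid}. By~\eqref{eq_branch},
$\HS^2\cong\omega_Y^{-1}(-B)\cong\omega_Y$, so that
$\RG(\HS^2)=\Z[-2]$. Hence~\eqref{eq_ss} gives $\HH^0(A)=\HH^4(A)=\Z$
and nothing else.
\end{proof}

\subsection{Constructing the local theory}

\begin{thm}\label{thm_local}
Let $A$ be spherical of degree $2d$ with $d$ even, and let
$\HH^*(A)=C_{h,t}$. Assume that $d=0$ or that $2$ is not a zero divisor
in $R$. Then there is a local theory $F$ for $C_{h,t}$ on $A$ in which
births and deaths have degree $-d$, saddles degree $d$, dots degree
$2d$, and cusps and exchanges degree $0$.
\end{thm}

\begin{proof}
Write $C=\HH^*(A)$ and $\Theta=A^\vee[-d]\cong A^![d]$. Put
\begin{equation}\label{eq_arcs}
  F(c_+)=F(e_-)=A,\qquad F(c_-)=F(e_+)=\Theta,
\end{equation}
and extend to all flat tangles by tensor products. Send exchanges to
the interchange isomorphisms of $\Bim$. Then (M1) holds, however we
define the other events. We omit $F$ from the notation.

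\emph{Step 1: births, deaths and saddles.} By Lemma~\ref{lem_adj},
$\Theta$ is, up to the shifts $[\pm d]$, both left and right adjoint to
$c_+$ and to $e_-$. Choose the four adjunctions of (M2) accordingly,
and send births, deaths and saddles to their units and counits. These
have the stated degrees. We remain free to \emph{twist} any one
adjunction by an invertible $z\in\HH^0(A)$, multiplying its unit by $z$
and its counit by $z^{-1}$.

\emph{Step 2: decorations.} A decoration acts on a vertical strand
through $\End^*(1_\pm)=C$. The left and right actions of Hochschild
cohomology on the diagonal bimodule agree, so decorations slide through
$c_+$ and $e_-$. The mate of a decoration at an endpoint of an arc is
the same decoration at that endpoint of the reflected arc. Hence they
also slide through $e_+$ and $c_-$.

\emph{Step 3: the two circles.} The adjunctions identify both
$\Hom^*(R,e_\pm c_\pm)$ and $\Hom^*(e_\pm c_\pm,R)$ with
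$\Ext^*_{A^e}(A,A)=C$. An element $a\in C$ corresponds to the birth,
respectively the death, decorated by $a$. The complex $e_\pm c_\pm$ has
free cohomology, lying in even degrees. It is therefore isomorphic to
$R[d]\oplus R[-d]$, and these two modules are dual under composition.

Let $\epsilon_\pm(a)$ be the composite of a birth, the decoration $a$,
and a death. We have just seen that $\epsilon_\pm$ is a Frobenius form
on $C$, of degree $-2d$. Moreover, the identity of $e_\pm c_\pm$ is
given by the formula (N) with bases dual for $\epsilon_\pm$. Two
Frobenius forms of the same degree differ by an invertible element of
$\HH^0(A)$. After twisting $c_+\dashv e_+$, we may thus assume that
$\epsilon_+=\epsilon$.

\emph{Step 4: cusps.} The zigzags $Z_\pm$ are sent to $A\otimes_AA$.
Let $\gamma_\pm\colon Z_\pm\to1_\pm$ be multiplication, and send the
opposite cusps to the inverses. For these zigzags (M3) holds, and (M4)
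is the associativity of $A$.

Let $\gamma^l_\pm,\gamma^r_\pm\colon1_\pm\to\bar Z_\pm$ be the mates of
$\gamma_\pm$ that exhibit $\bar Z_\pm$ as left and as right adjoint of
$Z_\pm$. Both are invertible of degree $0$, so
$\gamma^r_\pm=\gamma^l_\pm z_\pm$ with $z_\pm\in\HH^0(A)$ invertible.
Twisting $e_-\dashv c_-$ multiplies $\gamma^r_+$ by an arbitrary
invertible element of $\HH^0(A)$, and affects neither $\gamma^l_+$ nor
$\epsilon_+$. So we can arrange that $z_+=1$.

Now consider (M4) for the arc
$W=(1_+\otimes e_-\otimes1_-)(c_+\otimes c_+)$. It says that the two
maps $W\to c_+$ given by $\gamma_+$ and by $\gamma_-$ agree. Mates are
compatible with composition and tensor products, and either mate of an
interchange isomorphism is an interchange isomorphism. Hence
$\gamma_+^l$ and $\gamma_-^l$ give the same isomorphism
$e_+\to\bar W$, and so do $\gamma_+^r$ and $\gamma_-^r$. It follows
that $z_+$ and $z_-$ act in the same way on $e_+=\Theta$. Since
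$A^\vee$ is a faithful module, $z_-=1$.

Send the cusp $1_\pm\to\bar Z_\pm$ to $\gamma^l_\pm=\gamma^r_\pm$, and
the opposite cusp to its inverse. Then (M3) holds, and (M5) holds for
$Z_\pm$. It holds for $\bar Z_\pm$ as well, because taking left and
right mates are inverse operations and preserve inverses. The remaining
cases of (M4) are the mates of those already verified. By
Theorem~\ref{thm_movie}, $F$ is now well defined on isotopy classes of
decorated cobordisms.

\emph{Step 5: Bar-Natan's relations.} By isotopy invariance, any small
sphere or neck can be put into the standard position of Step~3. Thus
(S) and (N) hold when the inside is shaded. When it is unshaded, they
hold with $\epsilon$ replaced by $\epsilon_-=\epsilon(z\,\cdot)$ for
some invertible $z\in\HH^0(A)$. It remains to show that $z=1$.

Put $w=\sum_ib_ib^i=2x-h$. Take an unknotted torus with shaded
interior, decorated by $a$. It can be compressed along a disc inside or
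along a disc outside, and both compressions leave a sphere with shaded
interior. The first evaluates the torus to $\epsilon(aw)$, the second
to $\epsilon(az^{-1}w)$. As $a$ is arbitrary, $zw=w$. If $d>0$, then
$z\in R$ and $w=2x$, so $z=1$ by hypothesis. If $d=0$, then
$w^2=h^2+4t$ is invertible by Lemma~\ref{lem_sep}, and again $z=1$.
\end{proof}

\begin{cor}\label{cor_all}
Over every commutative ring $R$, the base change of the ring of
Section~\ref{sec_example} carries a local theory for $C_{0,0}$, with
the degrees of Theorem~\ref{thm_local} for $d=2$.
\end{cor}

\begin{proof}
Apply Theorems~\ref{thm_example} and~\ref{thm_local} over $\Z$, and
compose with $-\Lo_\Z R$.
\end{proof}

\subsection{Main results}

Until the end of Section~\ref{sec_comp}, $A$ and $F$ are as in
Corollary~\ref{cor_all}.

\begin{defn}
Let $T\colon s\to s'$ be a coloured diagram of an oriented tangle with
$n_+$ positive and $n_-$ negative crossings. For a set $\alpha$ of
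crossings, let $T_\alpha$ be the flat tangle with the $1$-smoothing at
$\alpha$ and the $0$-smoothing elsewhere. The \emph{tangle complex}
$\tangle{T}$ is the complex in the additive category $\DD(A_{s'},A_s)$
with terms
\begin{equation}
  \tangle{T}^i=\bigoplus_{|\alpha|=i+n_-}
    F(T_\alpha)\bigl[\,2|\alpha|+2n_+-4n_-\bigr].
\end{equation}
Its differential is the sum of the saddle maps with the usual signs.
\end{defn}

Saddles have degree $2$, so the differential consists of ordinary
morphisms of the derived category. Apply $H^*$ to each term, and give
$H^{-j}$ the \emph{quantum degree} $j$. The result is a complex of
graded $(A_{s'},A_s)$-bimodules. Its grading convention is that
of~\cite{LP}: on a circle, $1$ has degree $2$ and $x$ has degree $-2$.

\begin{proof}[Proof of Theorem~\ref{thm_main}(1)--(3)]
Send the flat tangle $a\{j\}$, with formal grading shift $j$, to
$F(a)[2j]$. A cobordism of Bar-Natan degree $k$ goes to a morphism of
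degree $-2k$. We therefore get an additive functor from Bar-Natan's
graded category, with its morphisms of degree $0$, to
$\DD(A_{s'},A_s)$. It takes Bar-Natan's complex of $T$ to $\tangle{T}$,
which proves (1).

By Proposition~\ref{prop_ff} this functor is fully faithful. So chain
maps and homotopies between its images lift uniquely, which proves (3).

If $a$ is closed, then $F(a)$ is a sum of even shifts of $R$, and
Proposition~\ref{prop_ff} gives
\[
  H^*(F(a))=\Hom^*(R,F(a))\cong\Hom(\emptyset,a).
\]
This isomorphism is natural for cobordisms and doubles quantum degrees.
The right-hand side is Khovanov's TQFT, and (2) follows.
\end{proof}

\section{Composition of tangles}\label{sec_comp}

The derived tensor products are additive in each variable. They
therefore extend to complexes with terms in derived categories, by the
usual total complex formula in the index $i$.

\begin{proof}[Proof of Theorem~\ref{thm_main}(4)]
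Bar-Natan's complex of $T'\circ T$ is the tensor product of the
complexes of $T'$ and $T$, formed with respect to composition of flat
tangles. The $2$-functor $F$ takes this composition to
$\Lo_{A_{s'}}$, naturally in cobordisms, and the even shifts add without
signs. The same argument applies to juxtaposition and $\Lo_R$. Finally,
$F(1_\pm)=A_\pm$.
\end{proof}

One can also glue with ordinary tensor products, in the manner
of~\cite[Section~4]{LP}, at the price of a second differential.

\begin{cor}
To each vertical strand, turning arc and crossing one can assign a
bounded double complex of finitely generated projective modules, with
one action of $A$ or $A^\op$ per endpoint, with the following property.
Cut a diagram $T$ into such pieces and take the ordinary tensor product
over $A$ at every cut. Then the columns of the result, read in the
derived category, form the complex $\tangle{T}$. For a link, taking
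homology first along the columns and then across them gives Khovanov
homology over $R$.
\end{cor}

\begin{proof}
The bimodules $A$ and $\Theta\cong A^![2]$ are perfect, so we can
represent them by bounded complexes of finitely generated projective
bimodules. This gives a single column for each strand and each turning
arc. The saddle of a crossing is then represented by a chain map, which
gives a double complex with two columns. Since $A$ is free of finite
rank over $R$, tensor products of finitely generated projective
bimodules are again such, and they compute the derived tensor products.
Now apply Theorem~\ref{thm_main}(4) and~(2).
\end{proof}

\begin{rem}
The two differentials are kept separate, as in~\cite{KR}. We make no
claim about the homology of their sum.
\end{rem}

\section{The range of local theories}\label{sec_limits}

\subsection{Which Frobenius algebras are local}

\begin{proof}[Proof of Theorem~\ref{thm_range}]
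If $h^2+4t$ is invertible, apply Lemma~\ref{lem_sep} and
Theorem~\ref{thm_local}. If $x^2-hx-t=(x-\lambda)^2$, then
$x\mapsto x+\lambda$ is an isomorphism $C_{h,t}\to C_{0,0}$ of
Frobenius algebras, and Corollary~\ref{cor_all} applies.

Conversely, let $F$ be a local theory on some algebra $A$. The units
and counits in (M2) are homogeneous, so $F(e_+)$ is left and right
adjoint to $F(c_+)=A$ up to even shifts. By Lemma~\ref{lem_adj}, $A$ is
smooth and $A^!\cong A^\vee[-m]$ for some even $m$. Moreover
$F(e_+c_+)$ is an even shift of $K=\RHom_{A^e}(A,A)$. By (N), its
identity factors through a sum of even shifts of $R$, so $K$ has no odd
cohomology. Proposition~\ref{prop_ff} now gives an isomorphism of
ungraded algebras
\[
  C_{h,t}=\End(c_+)\cong\HH^*(A).
\]
The graded module $\HH^*(A)/R1$ is free of rank one and hence
indecomposable. It therefore lies in a single degree, and $\HH^*(A)$
has a homogeneous basis $1,y$.

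If $y$ has positive degree, then $y^2=0$ for degree reasons. As $y$ is
an invertible multiple of some $x-\lambda$, we get
$x^2-hx-t=(x-\lambda)^2$.

Suppose that $y$ has degree $0$. We have
$K\cong A^!\Lo_{A^e}A\cong(A^\vee\Lo_{A^e}A)[-m]$, while
$(A^\vee\Lo_{A^e}A)^\vee\cong K$ by adjunction. Thus
$K^\vee\cong K[m]$. Since $K\cong R^2$ lies in degree $0$, we get
$m=0$. So $A$ is spherical of degree $0$, and $h^2+4t$ is invertible by
Lemma~\ref{lem_sep}.
\end{proof}

\begin{rem}\hfill
\begin{enumerate}
\item Khovanov's and Bar-Natan's algebras are local over $\Z$. Lee's is
  local over $\Z[1/2]$ and over every field, but not over $\Z$. Over a
  field, the only exceptions occur in characteristic $2$, when $h=0$
  and $t$ is not a square.
\item Derived tensor products cannot be avoided for $C_{0,0}$. In the
  bicategory of ordinary bimodules, a right adjoint of $F(c_+)=A$ makes
  $\Hom_{A^e}(A,-)$ right exact. Then $A$ is separable, and so is its
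  centre $C_{h,t}$. This is the well-known separability of fully
  dualizable algebras~\cite{SP}.
\end{enumerate}
\end{rem}

\subsection{Differential graded algebras}\label{sec_dg}

One might hope to get more by attaching a dg algebra to the point. By
the argument above, that algebra would still have to be smooth, with
Hochschild cohomology $C_{h,t}$. This excludes two natural
improvements. The first is to obtain the quantum degree from an extra
grading, and the second is to reach the universal theory.

\begin{prop}\hfill
\begin{enumerate}
\item Let $A$ be a dg algebra over $\Z$ with an additional weight
  grading, preserved by the differential. If its bigraded Hochschild
  cohomology is $\Z[x]/(x^2)$ with $x$ homogeneous, then $x$ has
  weight~$0$.
\item Let $R=\Z[h,t]$, with $h$ in an even cohomological degree $m$ and
  $t$ in degree $2m$. No smooth dg $R$-algebra $A$ has
  $\HH^*(A)\cong C_{h,t}$ as a graded $R$-algebra.
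\end{enumerate}
\end{prop}

\begin{proof}
Replace $A$ by a cofibrant model whose underlying graded algebra is
free. We use Hochschild cochains, with differential $\delta$ and
Gerstenhaber bracket $[-,-]$.

(1) The derivation $\theta$ that multiplies each element by its weight
is a cocycle of degree $1$ and weight $0$. On a cochain of weight $k$,
the operator $[\theta,-]$ is multiplication by $k$. If $x$ has weight
$k\neq0$, there is no cohomology in the bidegree of $\theta$. Then
$\theta$ is a coboundary, so $kx=0$, which is false.

(2) Suppose that $A$ exists. We first show that the algebra map
$\HH^*(A)\to H^*(A)$, which takes the arity $0$ part of a cocycle, is
injective. The ring $C_{h,t}=\Z[h,x]$ is a domain and integral over
$R$. A non-zero kernel would therefore contain a homogeneous element
$r\neq0$ of $R$, and $A[r^{-1}]$ would be acyclic. By smoothness,
$\HH^*(A)[r^{-1}]=H^*(A^!\Lo_{A^e}A[r^{-1}])$ would vanish, which is
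absurd.

Let $\nabla$ be the derivation of the graded ring $A$ that extends
$\partial/\partial t$ and kills the free generators. Its commutator
$\kappa$ with the differential of $A$ is an $R$-linear derivation and a
Hochschild cocycle of pure arity $1$. By injectivity, $\kappa=\delta b$
for some cochain $b$.

The operator $\nabla$ acts on cochains by commutators. It is a
derivation of the cup product, and
$\nabla\delta-\delta\nabla=[\kappa,-]$. Hence $L=\nabla+[b,-]$ commutes
with $\delta$. For cocycles $f$ and $g$, the brace identities
of~\cite{GV} give
\[
  [b,f\cup g]-[b,f]\cup g-f\cup[b,g]
  =\pm\delta(b\{f,g\})\pm(\delta b)\{f,g\}.
\]
The last term vanishes, because $\delta b=\kappa$ has only one input.
So $L$ induces a derivation of $C_{h,t}$ with $L(h)=0$ and $L(t)=1$.
Applying it to $x^2=hx+t$ gives $(2x-h)L(x)=1$ in $\Z[h,x]$, a
contradiction.
\end{proof}

This proposition does not concern curved algebras such as those
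of~\cite{KR}, whose potential can be deformed once enough primes are
inverted.

\begin{thebibliography}{99}\small
\bibitem{AG} M.~Auslander and O.~Goldman, The Brauer group of a
  commutative ring, \emph{Trans. Amer. Math. Soc.} 97 (1960).
\bibitem{BL} J.~C.~Baez and L.~Langford, Higher-dimensional algebra IV:
  2-tangles, \emph{Adv. Math.} 180 (2003).
\bibitem{BC} W.~Ballinger and L.~Conners, HOMFLY homology for oriented
  tangles, arXiv:2611.09367.
\bibitem{BN} D.~Bar-Natan, Khovanov's homology for tangles and
  cobordisms, \emph{Geom. Topol.} 9 (2005).
\bibitem{BN2} D.~Bar-Natan, Fast Khovanov homology computations,
  \emph{J. Knot Theory Ramifications} 16 (2007).
\bibitem{BH} R.-O.~Buchweitz and L.~Hille, Hochschild (co-)homology of
  schemes with tilting object, arXiv:1003.4201.
\bibitem{CM} N.~Carqueville and F.~Montiel Montoya, Extending
  Landau--Ginzburg models to the point, arXiv:1809.10965.
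\bibitem{CS} N.~Carqueville and L.~Szegedy, Fully extended $r$-spin
  TQFTs, \emph{Quantum Topol.} 14 (2023).
\bibitem{CRS} J.~S.~Carter, J.~H.~Rieger and M.~Saito, A combinatorial
  description of knotted surfaces and their isotopies,
  \emph{Adv. Math.} 127 (1997).
\bibitem{CK} S.~Cautis and J.~Kamnitzer, Knot homology via derived
  categories of coherent sheaves I, \emph{Duke Math. J.} 142 (2008).
\bibitem{ChK} D.~Chan and R.~S.~Kulkarni, Numerically Calabi--Yau
  orders on surfaces, \emph{J. London Math. Soc.} 72 (2005).
\bibitem{ChKh} Y.~Chen and M.~Khovanov, An invariant of tangle
  cobordisms via subquotients of arc rings, \emph{Fund. Math.} 225
  (2014).
\bibitem{GV} M.~Gerstenhaber and A.~A.~Voronov, Homotopy $G$-algebras
  and moduli space operad, \emph{Int. Math. Res. Not.} (1995).
\bibitem{GMW} L.~J.~Goertz, L.~Marino and P.~Wedrich, Monoidal
  2-categories from foam evaluation, arXiv:2602.11120.
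\bibitem{IU} A.~Ishii and K.~Ueda, The special McKay correspondence and
  exceptional collections, \emph{Tohoku Math. J.} 67 (2015).
\bibitem{Ke} B.~Keller, Deriving DG categories, \emph{Ann. Sci. \'Ecole
  Norm. Sup.} 27 (1994).
\bibitem{Kh1} M.~Khovanov, A categorification of the Jones polynomial,
  \emph{Duke Math. J.} 101 (2000).
\bibitem{Kh2} M.~Khovanov, A functor-valued invariant of tangles,
  \emph{Algebr. Geom. Topol.} 2 (2002).
\bibitem{Kh3} M.~Khovanov, Link homology and Frobenius extensions,
  \emph{Fund. Math.} 190 (2006).
\bibitem{KR} M.~Khovanov and L.~Rozansky, Matrix factorizations and
  link homology, \emph{Fund. Math.} 199 (2008).
\bibitem{LP} A.~D.~Lauda and H.~Pfeiffer, Open-closed TQFTs extend
  Khovanov homology from links to tangles, arXiv:math/0606331.
\bibitem{Or} D.~Orlov, Projective bundles, monoidal transformations,
  and derived categories of coherent sheaves, \emph{Izv. Ross. Akad.
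  Nauk Ser. Mat.} 56 (1992).
\bibitem{SP} C.~Schommer-Pries, The classification of two-dimensional
  extended topological field theories, arXiv:1112.1000.
\bibitem{ST} P.~Seidel and R.~Thomas, Braid group actions on derived
  categories of coherent sheaves, \emph{Duke Math. J.} 108 (2001).
\bibitem{Vi} \`E.~B.~Vinberg, The two most algebraic K3 surfaces,
  \emph{Math. Ann.} 265 (1983).
\end{thebibliography}

\end{document}
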